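\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\sz}{\mathsf z}
\newcommand{\sx}{\mathsf x}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Large gap asymptotics for Dyson Brownian motion\\ started from a lattice}
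\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Dyson Brownian motion at time $t$, started from a lattice of unit spacing. This determinantal process is also the bulk limit for the singular values of products of random matrices in the critical regime. We find the probability that an interval of length $L$ is empty, up to a factor $1+o(1)$ as $L\to\infty$, uniformly in the position of the interval and for $L^{-1+\eps}\le t\le L^{1-\eps}$. The logarithm of this probability is asymptotic to $-L^3/(24t)$, and all further terms, including the analogue of the Widom--Dyson constant, are given in closed form. As a consequence, we obtain the exact tail of the level spacing distribution.
\end{abstract}

\section{Introduction}

The probability that a long interval contains no eigenvalues is one of the oldest objects of study in random matrix theory. For the sine process of unit density and an interval of length $L$, Dyson \cite{Dy} predicted that its logarithm is
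\[
-\frac{\pi^2L^2}{8}-\frac14\log\frac{\pi L}{2}+\frac1{12}\log 2+3\zeta'(-1)+o(1),
\]
where $\zeta$ is the Riemann zeta function. The first term was established by Widom \cite{Wi}, the second by Deift, Its and Zhou \cite{DIZ}, and the constant by Krasovsky \cite{Kr} and Ehrhardt \cite{Eh} (see also \cite{DIKZ}).

The sine process is one end of a family of bulk limits whose other end is a lattice. The family is obtained by running nonintersecting Brownian motions from the lattice for a time $t$. It was introduced by Johansson \cite{J2}, who showed that its number variance is bounded, and the infinite dynamics was constructed by Katori and Tanemura \cite{KT}. The same family has since appeared in models that contain no lattice. Akemann, Burda and Kieburg \cite{ABK1,ABK2} and Liu, Wang and Wang \cite{LWW} found it in the bulk of the singular values of a product of complex Ginibre matrices, when the number of factors is proportional to their size. Wang and Wolfs \cite{WW} recently found it in the DMPK ensemble for disordered wires.

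In this paper we solve the large gap problem for this family. The exact statement is Theorem \ref{thm:main}, and it differs from Dyson's formula in two ways. First, the decay is cubic in $L$. The particles remember where they started, and to empty the interval one has to move about $L$ of them over distances of order $L$. Second, the probability depends on the position of the interval through a factor that is itself exponential in $L$. The term $3\zeta'(-1)$, on the other hand, is still present.

We know of no earlier large gap asymptotics for this process, even to leading order. The closest work is that of Berezin and Strahov \cite{BS} on the soft edge of the same matrix products. They expressed the distribution of the largest particle through a Riemann--Hilbert problem and found its right tail, where the gap probability tends to one. For rigidity and number variance in the critical regime see \cite{Be}, and for other matrix models with an equispaced source see \cite{CW}.

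Our proof begins with the fact that equal spacing turns the Karlin--McGregor determinant into a product. This allows us to remove most of the interaction between the particles on the two sides of the gap. What remains is a moment determinant for multiple orthogonal polynomials on two vertical lines. Its spectral curve is rational, and the starting points enter as finitely many marked points on it, so they need not be replaced by a density during the asymptotic analysis. The analysis is then uniform all the way down to $t=0$, where the constant can be read off from a Gaussian integral.

Several of the tools are borrowed. We use the Riemann--Hilbert problem for multiple orthogonal polynomials \cite{VGK}, a differential identity of the kind found in \cite{BEH}, and the Deift--Zhou method \cite{DZ,DKMVZ}, with a global parametrix built from a rational uniformization as in \cite{BK}. Our free energy is a genus zero tau function in the spirit of \cite{Kri}. The idea of fixing a constant by integrating a differential identity from a degenerate value of a parameter comes from \cite{DIKZ}.

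Section 2.1 introduces the model, and Sections 2.2 and 2.3 contain the main results. Section 2.4 states the four propositions on which they rest. Everything is proved in Section 3.

\section{Statement of the results}

\subsection{Nonintersecting Brownian motions}

It is convenient to start from the half-integers $\bbZ'=\bbZ+\frac12$. For $N=N_1+N_2$ let
\[
A_1=\bbZ'\cap(-N_1,0),\qquad A_2=\bbZ'\cap(0,N_2),\qquad A=A_1\cup A_2 .
\]
Let $H$ be a Hermitian $N\times N$ matrix with density proportional to $e^{-\operatorname{tr}H^2/2}$. Dyson Brownian motion at time $t$, started from $A$, is given by the eigenvalues of $\diag(A)+\sqrt t\,H$. We list them increasingly as $(x_n)_{n\in A}$. Write $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $\Delta$ for the Vandermonde determinant. The density of the ordered eigenvalues is \cite{J1}
\begin{equation}\label{density}
\frac{\Delta(x)}{\Delta(A)}\det\big(g_t(x_n-n')\big)_{n,n'\in A}
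=\frac{\Delta(x)}{\Delta(A)}\prod_n g_t(x_n-n)\prod_{n<n'}\big(1-e^{-(x_{n'}-x_n)/t}\big).
\end{equation}
The equality holds because the determinant reduces to a Vandermonde determinant in the variables $e^{x_n/t}$.

Let $\ell_n$ be the polynomial of degree $N-1$ with $\ell_n(n')=\delta_{nn'}$ on $A$, and put
\[
q_n(x)=\int_\bbR g_t(y)\,\ell_n(x+iy)\,dy .
\]
Then $\det(q_{n'}(x_n))=\Delta(x)/\Delta(A)$ and $\int g_t(x-n)q_{n'}(x)\,dx=\delta_{nn'}$. Hence the eigenvalues form a determinantal process with kernel $\sum_n g_t(x-n)q_n(y)$. (For this way of biorthogonalizing by interpolation see \cite{KT} and, for discrete paths, \cite{BD}.) As $N_1=N_2\to\infty$ the kernel converges locally uniformly to
\begin{equation}\label{kernel}
\begin{split}
K_t(x,y)&=\sum_{n\in\bbZ'}g_t(x-n)\int_\bbR g_t(u)\frac{\sin\pi(y+iu-n)}{\pi(y+iu-n)}\,du\\
&=\frac1\pi\Re\sum_{j\in\bbZ}(-1)^je^{-2\pi^2tj(j-1)}\frac{e^{\pi i(y+(2j-1)x)}}{2\pi tj+i(y-x)} .
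\end{split}
\end{equation}
The second line follows from the first by Poisson summation, and is the kernel of \cite[Theorem 2.4]{J2}. The limiting process has mean density one and is invariant under integer shifts.

\subsection{The gap probability}

We are interested in the probability
\[
P_t(a,b)=\det(1-K_t)_{L^2(a,b)}
\]
that the limiting process has no particle in $(a,b)$. Throughout the paper, $L=b-a$ and $m=(a+b)/2$. Define $\sigma>0$ and $p$ by
\begin{equation}\label{sigma}
\sinh\sigma-\sigma=\frac L{2t},\qquad p=t(1+\cosh\sigma),
\end{equation}
and put
\begin{equation}\label{F}
F_t(L)=-\frac{p^3}{3t}+p^2+\frac p{12t}+\frac1{12}\log\frac t{2p^4}+3\zeta'(-1).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $0<\eps<1$. As $L\to\infty$,
\begin{equation}\label{main}
P_t(a,b)=e^{F_t(L)}\Big(\sum_{j\in\bbZ}e^{-p(m-j)^2/t}\Big)\Big(1+O(L^{-\eps/4})\Big),
\end{equation}
uniformly for $m\in\bbR$ and $L^{-1+\eps}\le t\le L^{1-\eps}$.
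\end{theorem}

\begin{remark}
We have $p=L/2+t(\sigma+1+e^{-\sigma})$ and $\sigma=\log(L/t)+O(\frac tL\log\frac Lt)$. For fixed $t$ the expansion therefore begins with
\[
\log P_t(a,b)=-\frac{L^3}{24t}-\frac{L^2}4\log\frac Lt+O(L\log^2L).
\]
\end{remark}

\begin{remark}
The term with index $j$ in \eqref{main} comes from the event that the gap opens between the particles that started at $j-\frac12$ and $j+\frac12$. At most two terms contribute. As the midpoint moves from an integer to a half-integer, the probability is multiplied by $(2+o(1))e^{-p/4t}$.
\end{remark}

\begin{remark}
As $t\to\infty$ the kernel $K_t$ tends to the sine kernel. We expect the crossover from \eqref{main} to Dyson's formula to take place when $t$ is comparable to $L$. That regime is not treated here.
\end{remark}

\subsection{Level spacings}

Let $\mathcal S_t(L)$ be the expected number of particles in $[0,1)$ whose right neighbor is more than $L$ away. This is the tail of the distribution of a typical spacing.

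\begin{corollary}\label{cor}
For every fixed $t>0$, as $L\to\infty$,
\[
\mathcal S_t(L)=\big(1+o(1)\big)\,\frac{\sqrt\pi\,e^{3\zeta'(-1)}}{2^{13/12}\,t^{5/12}}\;p^{7/6}\exp\Big(-\frac{p^3}{3t}+p^2+\frac p{12t}\Big).
\]
\end{corollary}

\subsection{The problem for finite $N$}

Delete the factors with $n<0<n'$ from the last product in \eqref{density}. Let $Z=Z_{N_1,N_2}(a,b)>0$ be the integral of what remains over the ordered configurations with $x_{-1/2}<a$ and $x_{1/2}>b$. Most of our work goes into the asymptotics of $Z$.

In this subsection and in Sections 3.1--3.4 we assume that $L$ is large and that
\begin{equation}\label{standing}
|m|\le3,\qquad 0<t\le L^{1-\eps},\qquad N\ge L^4,\qquad |N_1-N_2|\le\sqrt N .
\end{equation}
Constants depend only on $\eps$ unless we say otherwise. We write
\[
a_1=a,\quad a_2=b,\quad V_k(z)=\frac{(z-a_k)^2}{2t},\quad r=\sqrt{tL/2},\quad \eta=L^{-\eps/3}.
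\]

Given $\alpha_1<\alpha_2$ and $\rho_1,\rho_2>0$, consider the rational function
\[
\sz(u)=u-\frac{\rho_1}{u-\alpha_1}-\frac{\rho_2}{u-\alpha_2}.
\]
For real $x$ the equation $\sz(u)=x$ has three real roots. Let $v(x)$ be the smallest root if $x<0$ and the largest if $x>0$. Put $U_k=V_k\circ\sz$, and let $\Theta$ be the sum over $k=1,2$ of the principal part of $U_k$ at $\alpha_k$.

Let $\nu$ be either the counting measure on $A$, indicated by an index $A$, or the Lebesgue measure $\lambda$ on $[-N_1,N_2]$. Define
\[
W(u)=\int\frac{d\nu(x)}{u-v(x)},\qquad S(u)=W(u)-\Theta'(u),\qquad \sx(u)=u+t\int\frac{v'(x)\,d\nu(x)}{u-v(x)},
\]
and the free energy
\begin{equation}\label{free}
\cF_\nu=\frac12\iint\log\frac{v(x)-v(y)}{x-y}\,d\nu(x)\,d\nu(y)-\int\Theta(v)\,d\nu-\frac12\sum_k\Res_{\alpha_k}U_k\Theta' .
\end{equation}
The four parameters are fixed by the equations
\begin{equation}\label{system}
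\sx(\alpha_k)=a_k,\qquad \sx'(\alpha_k)=0,\qquad k=1,2 .
\end{equation}

\begin{proposition}\label{prop:curve}
For either $\nu$, the system \eqref{system} has a unique solution with $\alpha_k=a_k+O(\eta r)$ and $\rho_k=r^2(1+O(\eta))$. This solution is real, depends smoothly on $a,b,t$, and is a critical point of $\cF_\nu$. If $\partial$ is the derivative in $a$, $b$ or $t$, the critical value $\cF_\nu^*$ satisfies
\begin{equation}\label{dF}
\partial\cF_\nu^*=\sum_k\Res_{\alpha_k}\big((\partial V_k)\circ\sz\big)\,S .
\end{equation}
\end{proposition}

The next two propositions compare $\log Z$ with $\cF_A^*$, and the last one evaluates $\cF_A^*$.

\begin{proposition}\label{prop:RH}
There is an absolute constant $C_*$ such that
\[
t\,\partial_t(\log Z-\cF_A^*)=C_*+O(\eta).
\]
\end{proposition}

\begin{proposition}\label{prop:small}
There is a constant $K$ such that, if $t\le L^{-K}$ and $\dist(\{a,b\},A)\ge L^{-5}$, then
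\[
\log Z-\cF_A^*=2\zeta'(-1)-\frac16\log\frac L2+O(L^{-1}).
\]
\end{proposition}

\begin{proposition}\label{prop:value}
Let $t\ge L^{-1+\eps}$. As $N\to\infty$ with $a,b,t$ and $N_2-N_1$ fixed,
\[
\cF_A^*=-\frac{p^3}{3t}+p^2-\frac{pm^2}t+\frac p{12t}+\frac1{12}\log\frac t{2p^2}+\zeta'(-1)+O(L^{-\eps})+o(1).
\]
\end{proposition}

\section{Proofs}

We prove the four propositions in turn, and then deduce Theorem \ref{thm:main} and Corollary \ref{cor}.

\subsection{Proof of Proposition \ref{prop:curve}}

We begin with estimates on $\sz$ that are used throughout. Write
\[
\alpha_k=a_k+r\beta_k,\qquad \rho_k=r^2(1+\beta_{k+2}),
\]
and let $\beta$ range over a polydisc $\mathcal D\subset\mathbb C^4$ around $0$, of small fixed radius. With $k'=3-k$ set
\[
r_k=(-1)^k\sqrt{\rho_k},\qquad \gamma_k=\alpha_k-\frac{\rho_{k'}}{\alpha_k-\alpha_{k'}},\qquad \xi=\frac{z-\gamma_k}{r_k},\qquad w=\frac{u-\alpha_k}{r_k}.
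\]
The coordinates $\xi$ and $w$ depend on $k$, which will be clear from the context. Note that $\gamma_k-\alpha_k=O(t)$, and that $t/r$ and $r/L$ are $O(L^{-\eps/2})$. The equation $\sz(u)=z$ reads
\begin{equation}\label{jouk}
\xi=\Big(1+\frac{\rho_{k'}}{(\alpha_k-\alpha_{k'})(u-\alpha_{k'})}\Big)w-\frac1w ,
\end{equation}
and the bracket is $1+O(t/L)$ when $|u-\alpha_{k'}|\ge cL$. Let $\mathbb H_k=\{z:(-1)^k\Re z>-L/8\}$. By Rouch\'e's theorem, for $z\in\mathbb H_k$ with $|\xi\pm2i|\ge\frac18$ the three roots are
\begin{equation}\label{roots}
w=\tfrac12\big(\xi\pm\sqrt{\xi^2+4}\big)\big(1+O(t/L)\big)\qquad\text{and}\qquad u=\alpha_{k'}+O(t).
\end{equation}
In the same way, $\sz'$ has four simple zeros $u_*$. They lie at $w=\pm i+O(t/L)$, $k=1,2$, with critical values at $\xi=\pm2i+O(t/L)$. We also record the identity
\begin{equation}\label{psi}
\frac{\sz(u)-\sz(\tilde u)}{u-\tilde u}=\psi(u)^T\psi(\tilde u),\qquad \psi(u)=\Big(1,\frac{r_1}{u-\alpha_1},\frac{r_2}{u-\alpha_2}\Big)^T .
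\end{equation}

Let $x$ be real with $(-1)^kx>0$, and put $r(x)=r+|x-a_k|$. If $c$ and the radius of $\mathcal D$ are small, \eqref{roots} gives the following.
\begin{itemize}
\item[($*$)] The function $v$ extends holomorphically to $\beta\in\mathcal D$ and $|z-x|\le c\,r(x)$. On this set, $w=(v(z)-\alpha_k)/r_k$ is within one percent of the positive solution of $w-1/w=(-1)^k(x-a_k)/r$.
\end{itemize}
On that set we have $1/v'=1+w^{-2}+O(t/L)$ and $|v-\alpha_{k'}|\ge c(L+|x|)$. Hence, for $j=1,2$,
\begin{equation}\label{bounds}
\frac{v'}{v-\alpha_j}=O\Big(\frac1{r(x)}\Big),\qquad
\frac{\rho_jv'}{(v-\alpha_j)^2}=\mathbf 1_{\{j=k,\ |x|<|a_k|\}}+O\Big(\frac{r^2}{r(x)^2}\Big).
\end{equation}
For $|x|\ge L$ we have $v=x+O(r^2/|x|)$ and $v'=1+O(r^2/x^2)$. Pairing $x$ with $-x$, we get for every complex $u$
\begin{equation}\label{tail}
\int_{|x|>2(L+|u|)}\frac{v'\,d\nu}{u-v}=O(1),\qquad \int_{|x|>2(L+|u|)}\frac{d\nu}{u-v}=O(1).
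\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
The system \eqref{system} says that $\beta=\mathcal G_\nu(\beta)$, where
\[
\mathcal G_\nu(\beta)_k=\frac tr\int\frac{v'\,d\nu}{v-\alpha_k},\qquad
\mathcal G_\nu(\beta)_{k+2}=\frac2L\int\frac{\rho_kv'\,d\nu}{(v-\alpha_k)^2}-1 .
\]
By \eqref{bounds} and \eqref{tail}, the two integrals are $O(\log L+1/r)$ and $L/2+O(1+r)$. Thus $\mathcal G_\nu$ is holomorphic and $O(\eta)$ on $\mathcal D$. By Cauchy's estimates it maps $\frac12\mathcal D$ into itself with Lipschitz constant $O(\eta)$. It therefore has a unique fixed point $\beta^\nu=O(\eta)$, which is real by symmetry and smooth by the implicit function theorem.

We claim that at $\beta=\beta^\nu$
\begin{equation}\label{S}
tS=(\sx-\sz)\,\sz' .
\end{equation}
Indeed,
\[
tW-(\sx-u)\sz'=t\int\frac{1-\sz'(u)/\sz'(v)}{u-v}\,d\nu ,
\]
so the difference of the two sides of \eqref{S} is rational, vanishes at infinity, and can have poles only at the $\alpha_k$. It also equals $tW+t(U_k-\Theta)'-(\sx-a_k)\sz'$, which is regular at $\alpha_k$ by \eqref{system}. This proves \eqref{S}. In particular, $S$ vanishes at the four points $u_*$.

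Now let $\beta$ be any real point of $\mathcal D$, and let a dot denote a derivative in $\beta$ at fixed $u$ or $x$. The function $X=\dot\sz/\sz'$ is regular at the $\alpha_k$ and vanishes at infinity. So $X=\sum_{u_*}X_*/(u-u_*)$, with $X_*=\dot\sz(u_*)/\sz''(u_*)$. We have $\dot v=-X(v)$ and $\dot U_k=XU_k'$. The latter shows that $X\Theta'-\dot\Theta$ is regular at the $\alpha_k$, whence
\[
X\Theta'-\dot\Theta=\sum_{u_*}\frac{X_*\Theta'(u_*)}{u-u_*}.
\]
It follows that the first two terms of \eqref{free} have derivatives $\frac12\sum X_*W(u_*)^2$ and $-\sum X_*W(u_*)\Theta'(u_*)$. After an integration by parts, the derivative of the third term is
\[
-\frac12\sum_k\Res_{\alpha_k}U_k'(X\Theta'-\dot\Theta)=-\frac12\sum_k\Res_{\alpha_k}\Theta'(X\Theta'-\dot\Theta)=\frac12\sum_{u_*}X_*\Theta'(u_*)^2 .
\]
Altogether,
\begin{equation}\label{grad}
\dot\cF_\nu=\frac12\sum_{u_*}\frac{\dot\sz(u_*)}{\sz''(u_*)}\,S(u_*)^2 ,
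\end{equation}
so $\beta^\nu$ is a critical point.

To prove \eqref{dF} we may therefore keep $\alpha_k$ and $\rho_k$ fixed. The residue theorem gives $-\int(\partial\Theta)(v)\,d\nu=\sum_k\Res_{\alpha_k}(\partial U_k)W$. Next, expand the identity
\[
\sum_k\Res_{\alpha_k}(\partial U_k-\partial\Theta)(U_k'-\Theta')=0 .
\]
The term $(\partial U_k)U_k'$ is the derivative of a polynomial in $\sz$ and has no residue, and the residues of $(\partial\Theta)\Theta'$ sum to zero. Hence $\sum_k\Res_{\alpha_k}U_k\,\partial\Theta'=\sum_k\Res_{\alpha_k}(\partial U_k)\Theta'$. So the third term of \eqref{free} has derivative $-\sum_k\Res_{\alpha_k}(\partial U_k)\Theta'$, and \eqref{dF} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:RH}}

Let $\Gamma_1$ be a vertical line to the left of $A$, oriented downwards, and $\Gamma_2$ a vertical line to the right of $A$, oriented upwards. Then $A$ lies on the $+$ side of both. For a polynomial $Q$ put
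\[
C_kQ(z)=\frac1{2\pi i}\int_{\Gamma_k}\frac{Q(y)e^{V_k(y)}}{y-z}\,dy .
\]
In a formula that contains a point $n\in A$, the index $k$ is the one with $n\in A_k$.

Apply the identity in \eqref{density} to $A_1$ and $A_2$ separately, and use the antisymmetry of $\Delta$. This shows that $Z$ is the integral of $\det(q_{n'}(x_n))\prod_ng_t(x_n-n)$ over all $x$ with $x_n<a$ for $n\in A_1$ and $x_n>b$ for $n\in A_2$. Now $q_{n'}(x)$ is the integral of $\ell_{n'}(y)e^{(y-x)^2/2t}/(i\sqrt{2\pi t})$ over any upward vertical line. Choosing the line $\Gamma_k$ and integrating over $x$ first, we obtain
\begin{equation}\label{det}
Z=\det\big(e^{-V_k(n)}\,C_k\ell_{n'}(n)\big)_{n,n'\in A}.
\end{equation}

Let $\mathcal W$ be the space of rows $(Q,\ \kappa_1+C_1Q,\ \kappa_2+C_2Q)$, with $\deg Q\le N$ and constants $\kappa_k$, such that $\kappa_k+C_kQ$ vanishes on $A_k$. Since $Z\ne0$, such a row is uniquely determined by $\kappa_1,\kappa_2$ and the coefficient of $z^N$ in $Q$, and these are arbitrary. Thus $\mathcal W$ has a basis that forms a matrix $Y$, indexed by $0,1,2$, with
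\[
Y_+=Y_-(I+e^{V_k}E_{0k})\ \text{ on }\Gamma_k,\qquad Y(z)=(I+O(1/z))\diag(z^N,1,1).
\]
Here $E_{jk}$ are the matrix units. By Liouville's theorem, $\det Y=\prod_{n\in A}(z-n)$. We write $\Res_\infty$ for minus the coefficient of $z^{-1}$ in an asymptotic series at infinity.

\begin{lemma}\label{lem:diff}
We have $t\,\partial_t\log Z=-\sum_{k=1}^2\Res_\infty V_k\,(Y^{-1}Y')_{kk}$.
\end{lemma}

\begin{proof}
Let $Q_n$, $n\in A$, be the basis of the polynomials of degree less than $N$ that is dual to the functionals $Q\mapsto e^{-V_k(n)}C_kQ(n)$. Differentiating \eqref{det} gives
\begin{align*}
-t\,\partial_t\log Z&=\sum_n\frac{e^{-V_k(n)}}{2\pi i}\int_{\Gamma_k}\frac{V_k(y)-V_k(n)}{y-n}\,Q_n(y)e^{V_k(y)}\,dy\\
&=\sum_ne^{-V_k(n)}\Res_\infty\frac{V_k(z)\,C_kQ_n(z)}{z-n}.
\end{align*}
The row $(z-n)(Q_n,C_1Q_n,C_2Q_n)$ lies in $\mathcal W$, so it equals $\theta_nY(z)$ for a constant row $\theta_n$. With $\mathbf e_k$ the standard basis vectors, we have $\theta_nY(n)=0$, $Y(n)\mathbf e_k=0$ and $\theta_nY'(n)\mathbf e_k=e^{V_k(n)}$. The residue of $Y^{-1}$ at its simple pole $n$ is therefore $e^{-V_k(n)}\mathbf e_k\theta_n$. Row $k$ of $Y^{-1}$ has no jumps, so it equals $\mathbf e_k^T+\sum_{n\in A_k}e^{-V_k(n)}\theta_n/(z-n)$. Hence
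\[
(Y^{-1}Y')_{kk}=-\big((Y^{-1})'Y\big)_{kk}=\sum_{n\in A_k}\frac{e^{-V_k(n)}\,C_kQ_n(z)}{z-n},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RH}]
We apply the steepest descent method to $Y$, with the parameters $\beta^A$.

\medskip\noindent\emph{The transformation.}
Let $z_k^\pm$ be the critical values of $\sz$ near $\xi=\pm2i$. They are complex conjugate. By analytic continuation of $Y$, move $\Gamma_k$ to the vertical line through them, and call the segment $[z_k^-,z_k^+]$ the $k$-th cut. The expansion at infinity does not change, and column $k$ of $Y$, continued from the $+$ side, still vanishes on $A_k$.

By \eqref{roots}, $\sz$ has three inverse branches off the two cuts, with $u_0(z)\sim z$ and $u_k(\infty)=\alpha_k$. Crossing the $k$-th cut interchanges $u_0$ and $u_k$. For $n\in A_k$ we have $v(n)=u_k(n)$ on the $+$ side of $\Gamma_k$, and $v(n)=u_0(n)$ on the $-$ side. Put
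\[
\Psi_j=e^{-\Theta(u_j)}\prod_{n\in A}(u_j-v(n)),\qquad e^{\phi_k}=\Psi_0/\Psi_k .
\]
At infinity $\Psi_0\sim z^N$, and $e^{V_k}\Psi_k$ has a nonzero limit $\omega_k$. As lenses we use the half-strips
\[
\Lambda_k=\{z:\ |\Im z|<|\Im z_k^+|,\ (-1)^k\Re z>\tfrac14\},
\]
which contain $A_k$. Let $\Lambda_k^\pm$ be the part of $\Lambda_k$ on the $\pm$ side of $\Gamma_k$. Define
\[
T=\diag(1,\omega_1,\omega_2)\,Y\,\diag(\Psi_0,e^{V_1}\Psi_1,e^{V_2}\Psi_2)^{-1}\times
\begin{cases}I\mp e^{-\phi_k}E_{k0}&\text{in }\Lambda_k^\pm,\\ I&\text{elsewhere.}\end{cases}
\]
Column $k$ of $T$ in $\Lambda_k^+$ and column $0$ of $T$ in $\Lambda_k^-$ both have as numerator the continuation of column $k$ of $Y$ from the $+$ side. Its zeros cancel those of the denominators, so $T$ has no poles. Thus $T$ is bounded and tends to $I$ at infinity. Its jumps are $I+e^{\phi_k}E_{0k}$ on $\Gamma_k\setminus\Lambda_k$, $I+e^{-\phi_k}E_{k0}$ on the two lips of the lens (oriented from $z_k^-$ to $z_k^+$), and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the coordinates $0,k$ on the $k$-th cut. Also $\det T=1$.

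\medskip\noindent\emph{The phase.}
By \eqref{S}, $t\phi_k'=\sx(u_0)-\sx(u_k)$. If $z=\sz(u)$, then \eqref{psi} and $v'(n)=\|\psi(v(n))\|^{-2}\le1$ give
\[
\Big|\frac{v'(n)}{u-v(n)}\Big|\le\frac{\|\psi(u)\|}{|z-n|}.
\]
Suppose that $z\in\mathbb H_k$, $|\xi\pm2i|\ge\frac18$ and $\dist(z,A)\ge\frac18\min(1,r)$. Together with \eqref{tail}, we get
\[
|\sx(u)-u|\le Ct\,\|\psi(u)\|\big(\log(L+|u|)+1/r\big).
\]
By \eqref{roots}, $\|\psi(u_0)\|\le C$, $\|\psi(u_k)\|\le C(1+|\xi|)$ and $|u_k|\le L$. So the last bound is $O(\eta r(1+|\xi|))$ for both $u_0$ and $u_k$, and
\begin{equation}\label{phase}
\frac{d\phi_k}{d\xi}=\frac L2\sqrt{\xi^2+4}\,\big(1+O(\eta)\big).
\end{equation}
The square root behaves like $\xi$ at infinity and is continued up to the cut.

Since $S(u_*)=0$, near $z_k^\pm$ we may take $\phi_k$ to be $(z-z_k^\pm)^{3/2}$ times an analytic function. The square of $d\phi_k/d\xi$ is analytic for $|\xi\mp2i|<1$, and by the maximum principle it equals $(L/2)^2(\xi^2+4+O(\eta))$ there. Consequently, on the discs $\Omega_k^\pm=\{|\xi\mp2i|\le\frac12\}$,
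\begin{equation}\label{conformal}
(-\tfrac34\phi_k)^{2/3}=L^{2/3}\big(f^\pm(\xi)+O(\eta)\big)
\end{equation}
is conformal, and $f^\pm$ are fixed conformal maps. They are positive on the vertical rays leaving $\pm2i$.

Now integrate \eqref{phase} outwards from the discs. On the vertical rays $\Re\phi_k\le-cL|\xi|^2$, and on the horizontal sides of $\Lambda_k$ we have $\Re\phi_k\ge cL|\xi|^2$. The latter bound extends to the vertical side of $\Lambda_k$, since there $|\xi|\ge cL^{\eps/2}$ and $\phi_k$ varies by only $O(L|\xi|)$. Thus, outside the discs, all triangular jumps are $I+O(e^{-cL|\xi|^2})$.

\medskip\noindent\emph{The parametrices.}
Let $M$ be the matrix with columns $\psi(u_j)/\sqrt{\sz'(u_j)}$, with signs chosen so that $M(\infty)=I$. By \eqref{psi}, $M^TM=I$. Hence
\begin{equation}\label{diagM}
(M^{-1}M')_{kk}=0 .
\end{equation}
By \eqref{roots}, $M$ is single-valued off the cuts, and
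\[
M=M_k(\xi)+O(\eta)\qquad\text{for }z\in\mathbb H_k,\ |\xi\pm2i|\ge\tfrac18,
\]
where $M_k(\xi)$ is the rotation by the angle $\frac12\arctan(2/\xi)$ in the coordinates $0,k$. Across the $k$-th cut, columns $0$ and $k$ of $M$ are interchanged up to sign, and the last formula shows that the signs agree with those in the jump of $T$. The singularities of $M$ at $z_k^\pm$ are of order $\frac14$.

In $\Omega_k^\pm$ we use the Airy parametrix \cite{DKMVZ} in the coordinates $0,k$ and the variable \eqref{conformal}. Its two oblique rays may be replaced by any curves within closed subsectors of $\pi/3<|\arg|<\pi$, and the images of our lips have argument close to $\pm\pi/2$. We obtain a bounded matrix $M^{\rm loc}$ of determinant one that has exactly the jumps of $T$. On $\partial\Omega_k^\pm$ it satisfies $M^{-1}M^{\rm loc}=I+B_k^\pm/\phi_k+O(L^{-2})$, with numerical matrices $B_k^\pm$. Therefore
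\begin{equation}\label{match}
M^{\rm loc}M^{-1}=I+L^{-1}\big(J_k^\pm(\xi)+O(\eta)\big)\qquad\text{on }\partial\Omega_k^\pm,
\end{equation}
where the functions $J_k^\pm$ depend on none of our parameters.

Let $R=TM^{-1}$ outside the discs and $R=T(M^{\rm loc})^{-1}$ inside. Its jump $J_R$ lives on a contour $\Sigma_R$ made of a bounded number of circles, segments and rays. The Cauchy projections on $L^2(\Sigma_R)$ are thus bounded by an absolute constant \cite{Da}. We have $\|J_R-I\|_\infty=O(1/L)$ and $\|J_R-I\|_1=O(r/L)$. The Neumann series for $R_-$ then gives
\[
R(z)=I+\frac1{2\pi i}\int_{\Sigma_R}\frac{J_R(y)-I}{y-z}\,dy+O\Big(\frac r{L^2\dist(z,\Sigma_R)}\Big).
\]
By \eqref{phase}, the rays and lips may be displaced by $cr$ in the annulus $3<|\xi|<5$, and by $c\min(1,r)$ beyond it, without affecting these estimates. This changes $R$ only by exponentially small factors. The two circles with index $k'$ contribute $O(r/L^2)=O(\eta/L)$ in that annulus. So \eqref{match} yields
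\begin{equation}\label{R}
R=I+L^{-1}\big(R_k(\xi)+O(\eta)\big)\qquad\text{near }|\xi|=4,
\end{equation}
with a fixed function $R_k$. This holds up to the contours and may be differentiated in $\xi$. For the same reason, $T^{-1}T'=O(1+1/r)$ on the parts of $\Gamma_k\cup\partial\Lambda_k$ where $|\xi|\ge4$.

\medskip\noindent\emph{The differential identity.}
Let $h_k=(T^{-1}T')_{kk}$. Outside the lenses,
\[
(Y^{-1}Y')_{kk}=h_k+V_k'+S(u_k)\,u_k' .
\]
By Lemma \ref{lem:diff} and \eqref{dF},
\[
t\,\partial_t(\log Z-\cF_A^*)=-\sum_k\Res_\infty V_kh_k .
\]
The jumps with index $k'$ affect neither column $k$ of $T$ nor row $k$ of $T^{-1}$. Hence $h_k$ is analytic off $\Gamma_k\cup\partial\Lambda_k$. For $|\xi|\ge4$ its jump is $e^{\pm\phi_k}$ times an entry of $\pm T^{-1}T'$, and so is $O((1+1/r)e^{-cL|\xi|^2})$. We may therefore contract a large circle to $|\xi|=4$:
\[
-\Res_\infty V_kh_k=\frac1{2\pi i}\oint_{|\xi|=4}V_kh_k\,dz+O(e^{-cL}).
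\]
On this circle $V_k=\frac L4(\xi^2+O(\eta))$. By \eqref{diagM} and \eqref{R},
\[
h_k\,dz=L^{-1}\Big(\big(M_k^{-1}R_k'M_k\big)_{kk}+O(\eta)\Big)\,d\xi .
\]
The integral is thus an absolute constant plus $O(\eta)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We write $\tilde O(x)$ for a quantity bounded by $L^Cx$, with $C$ independent of $K$. Let $I_k$ be the set of points of $A$ between $0$ and $a_k$, and let $\mu_k=|I_k|=L/2+O(1)$. Put $I=I_1\cup I_2$ and $J=A\setminus I$. Sums over $J$ whose terms decay like $1/j$ are estimated by pairing $j$ with $-j$, as in \eqref{tail}. We shall express both $\log Z$ and $\cF_A^*$ through
\[
\Pi=\prod_{n\in I_1,\,n'\in I_2}\frac L{n'-n}\ \prod_{n\in I}\Big(|a_k-n|^{-\mu_k}\prod_{j\in J}\frac{a_k-j}{n-j}\Big)
\]
and
\[
\Xi=\log\Pi-\sum_{n\in I}V_k(n)+\sum_k\Big(\frac{\mu_k^2}2\log(t\mu_k)-\frac34\mu_k^2\Big).
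\]

We start with $Z$. Pair the factors of $\ell_n(n+z)=\prod_{n'\ne n}(1+z/(n-n'))$ symmetrically around $n$. This gives
\begin{equation}\label{lagrange}
|\ell_n(n+z)|\le e^{C|z|}\quad(|n|\le N/3),\qquad |\ell_n(n+z)|\le N^{C|z|}\quad(n\in A).
\end{equation}
The quotient of $(z-n)\ell_n(z)$ by $(z-\frac12)\ell_{1/2}(z)$ is of the form $\pm\binom{N-1}i/\binom{N-1}{N_1}$, which is bounded by \eqref{standing}. So the vector $(\ell_n(z))_{n\in A}$ has Euclidean norm at most $e^{C(1+|z|)}$.

Move $\Gamma_k$ in \eqref{det} to the line $\Re y=a_k$. The entries become
\[
\mathbf 1_{n\in J}\,\delta_{nn'}+e^{-V_k(n)}b_{nn'},\qquad b_{nn'}=\frac1{2\pi i}\int_{\Re y=a_k}\frac{\ell_{n'}(y)e^{V_k(y)}}{y-n}\,dy .
\]
Each row of $(b_{nn'})$ has norm at most $e^{CL}$, and $\sum_{n\in J}e^{-V_k(n)}\le Ce^{-L^{-10}/2t}$. Expand the determinant in principal minors and use Hadamard's inequality. For large $K$ we find
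\begin{equation}\label{minor}
Z\prod_{n\in I}e^{V_k(n)}=\det(b_{nn'})_{n,n'\in I}+O(e^{-1/\sqrt t}).
\end{equation}
The last determinant is an integral over variables $(y_n)_{n\in I}$, and its integrand contains
\[
\det\big(\ell_{n'}(y_n)\big)_{n,n'\in I}=\frac{\Delta(y)}{\Delta(I)}\prod_{n\in I}\prod_{j\in J}\frac{y_n-j}{n-j}.
\]
Antisymmetrize $\prod_n(y_n-n)^{-1}$ within $I_1$ and within $I_2$, evaluate the two Cauchy determinants, and put $y_n=a_k+i\tau_n$. With $G$ the Barnes function, the result is
\[
\pm\,\Pi\,\prod_k\frac{t^{\mu_k^2/2}G(\mu_k+1)}{(2\pi)^{\mu_k/2}}\ \mathbb E\,\chi(\tau).
\]
Here $\tau/\sqrt t$ consists of the eigenvalues of two independent GUE matrices of sizes $\mu_1$ and $\mu_2$. The function $\chi$ is the product of the factors $1+i\tau_n/(a_k-j)$ with $j\in J$, $(1+i\tau_n/(a_k-n'))^{-1}$ with $n,n'\in I_k$, and $1+i(\tau_{n'}-\tau_n)/L$ with $n\in I_1$, $n'\in I_2$. Hence $|\chi-1|\le\exp(L^C(\|\tau\|+\|\tau\|^2))-1$. Since $\|\tau\|^2/t$ is chi-squared with $\mu_1^2+\mu_2^2$ degrees of freedom, $\mathbb E\chi=1+\tilde O(\sqrt t)$.

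The main term in \eqref{minor} is thus at least $\exp(-L^C\log(1/t))$ in modulus. So the error there is negligible, and the sign is $+$ because $Z>0$. Using
\begin{equation}\label{barnes}
\log G(\mu+1)=\frac{\mu^2}2\log\mu-\frac34\mu^2+\frac\mu2\log2\pi-\frac1{12}\log\mu+\zeta'(-1)+O(\mu^{-2}),
\end{equation}
we obtain $\log Z=\Xi+2\zeta'(-1)-\frac16\log(L/2)+O(1/L)$ for large $K$.

It remains to show that $\cF_A^*=\Xi+\tilde O(t)$. Since $r(n)\ge L^{-5}$ on $A$, \eqref{system} and \eqref{bounds} give $\alpha_k=a_k+\tilde O(t)$ and $\rho_k=t\mu_k(1+\tilde O(t))$. From $\sz(v(n))=n$ we then get
\[
v(n)-\alpha_k=\frac{t\mu_k}{a_k-n}\big(1+\tilde O(t)\big)\quad(n\in I),\qquad v(j)=j+\tilde O(t/|j|)\quad(j\in J).
\]
Consider the double sum in \eqref{free}. For $n,n'\in I_k$, \eqref{psi} gives
\[
\frac{v(n)-v(n')}{n-n'}=\frac{t\mu_k}{(a_k-n)(a_k-n')}\big(1+\tilde O(t)\big).
\]
The pairs in $I_1\times I_2$ and in $I\times J$ give the corresponding factors of $\Pi$, with total error $\tilde O(t)$. By \eqref{psi}, the pairs in $J\times J$ give
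\[
-\frac12\sum_k\rho_k\Big(\sum_{j\in J}\frac1{v(j)-\alpha_k}\Big)^2+\tilde O(t^2)=\tilde O(t).
\]
So the first term of \eqref{free} is $\log\Pi+\sum_k\frac12\mu_k^2\log(t\mu_k)+\tilde O(t)$.

For the other two terms we use
\begin{equation}\label{Theta}
\Theta(u)=\sum_k\Big(\frac{\rho_k^2}{2t(u-\alpha_k)^2}-\frac{\rho_k(\gamma_k-a_k)}{t(u-\alpha_k)}\Big).
\end{equation}
All coefficients here are $\tilde O(t)$, so $\sum_{j\in J}\Theta(v(j))=\tilde O(t)$. By \eqref{jouk}, for $|y|\le1$,
\[
(U_k-\Theta)(\alpha_k+y)=\frac{y^2}{2t}-\mu_k+\tilde O(t+|y|).
\]
It follows that $\Theta(v(n))=V_k(n)+\mu_k+\tilde O(t)$ for $n\in I_k$, and that $\Res_{\alpha_k}U_k\Theta'=-\mu_k^2/2+\tilde O(t)$. The last two terms of \eqref{free} therefore add up to $-\sum_IV_k(n)-\frac34\sum_k\mu_k^2+\tilde O(t)$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:value}}

\begin{proof}[Proof of Proposition \ref{prop:value}]
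Here $r\ge cL^{\eps/2}$, and $o(1)$ refers to $N\to\infty$. We first compute $\cF_\lambda^*$, and then its difference from $\cF_A^*$.

\medskip\noindent\emph{The continuous problem.}
For $\nu=\lambda$ the integral defining $\sx$ is elementary:
\begin{equation}\label{xlambda}
\sx(u)=u+t\log\frac{(u-v(-N_1))\,(v(0+)-u)}{(u-v(0-))\,(v(N_2)-u)} .
\end{equation}
Put $s=t\sinh\sigma$. By \eqref{sigma},
\[
p^2-s^2=2tp,\qquad \frac{p+s}{p-s}=e^\sigma,\qquad s-t\sigma=\frac L2 .
\]
Consider the parameters
\begin{equation}\label{explicit}
\alpha_k=m+(-1)^ks,\qquad \rho_k=tp\big(1+(-1)^km/s\big),
\end{equation}
which correspond to a point $\beta=O(\eta)$. Substitution gives $\sz(m\pm p)=0$ and $\sz'(m\pm p)=(p\pm m)/t$. Hence
\begin{equation}\label{v0}
v(0\pm)=m\pm p,\qquad v'(0\pm)=\frac t{p\pm m}.
\end{equation}
As $N\to\infty$, the function \eqref{xlambda} tends to $u+t\log\frac{p-(u-m)}{p+(u-m)}$, which satisfies \eqref{system}. Since $\mathcal G_\lambda$ is a contraction uniformly in $N$, the solution $\beta^\lambda$ converges to \eqref{explicit}, uniformly in $m$. In the limit,
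\[
\sx''(\alpha_k)=-(-1)^k\frac s{tp},\qquad \sx'''(\alpha_k)=-\frac{p^2+3s^2}{2t^2p^2}.
\]

Insert \eqref{S} in \eqref{dF} and integrate by parts. This gives
\begin{align*}
\partial_{a_k}\cF_\lambda^*&=\frac1{2t^2}\Res_{\alpha_k}(\sz-a_k)^2\sx'=\frac{\rho_k^2\,\sx''(\alpha_k)}{2t^2},\\
t\,\partial_t\cF_\lambda^*&=\frac1{6t^2}\sum_k\Res_{\alpha_k}(\sz-a_k)^3\sx'
=\frac1{6t^2}\sum_k\Big(3\rho_k^2(\gamma_k-a_k)\sx''(\alpha_k)-\tfrac12\rho_k^3\sx'''(\alpha_k)\Big).
\end{align*}
In particular, $\partial_m\cF_\lambda^*=-2pm/t+o(1)$, so it suffices to find $\cF_\lambda^*$ at $m=0$. There $\gamma_2-b=a-\gamma_1=t\sigma-tp/2s+o(1)$, and
\begin{align*}
(a\partial_a+b\partial_b+t\partial_t)\cF_\lambda^*&=-\frac{sp}t(s-t\sigma)+\Big(\frac{p(p^2+3s^2)}{12t}-ps\sigma+\frac{p^2}2\Big)+o(1)\\
&=-\frac{2p^3}{3t}+2p^2+o(1).
\end{align*}

If $a,b,t,N_k,\alpha_k$ are multiplied by $\theta$ and $\rho_k$ by $\theta^2$, then $\cF_\lambda$ is multiplied by $\theta^2$. By Euler's identity, the left-hand side of the last display equals $2\cF_\lambda^*-N_1\cU_0(-N_1)-N_2\cU_0(N_2)$, where
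\[
\cU_0(x)=\int\log\frac{v(x)-v(y)}{x-y}\,d\lambda(y)-\Theta(v(x)).
\]
At the two endpoints, expand the logarithm to first order using \eqref{psi}. By \eqref{tail} and \eqref{Theta} we get $\cU_0(x)=c_N/x+O(N^{-2})$, with the same bounded number $c_N$ at both ends. (These bounds may depend on $L$ and $t$.) The two endpoint terms thus cancel in the limit, and for all $|m|\le3$,
\begin{equation}\label{Flambda}
\cF_\lambda^*=-\frac{p^3}{3t}+p^2-\frac{pm^2}t+o(1).
\end{equation}

\medskip\noindent\emph{The change of parameters.}
By \eqref{bounds} and Cauchy's estimates, the integrands in $\mathcal G_\nu$ have total variation $O(1/r)$ and $O(1)$, respectively. So $\mathcal G_A-\mathcal G_\lambda=O(1/L)$, and hence $\beta^A-\beta^\lambda=O(1/L)$.

By ($*$), $|u_*-v(n)|\ge cr$ on $\mathcal D$. With \eqref{tail} and \eqref{Theta}, this shows that for the counting measure $S(u_*)$ is a holomorphic function of $\beta$ of size $O(L/r)$. It vanishes at $\beta^A$. Since $\dot\sz(u_*)/\sz''(u_*)=O(r^2)$, formula \eqref{grad} gives $|\nabla_\beta\cF_A|\le CL^2|\beta-\beta^A|^2$. Therefore
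\begin{equation}\label{change}
\cF_A^*=\cF_A(\beta^\lambda)+O(1/L).
\end{equation}

\medskip\noindent\emph{Sums and integrals.}
From now on $\beta=\beta^\lambda$. Let $\delta$ be the counting measure on $A$ minus $\lambda$, and put
\[
\cL(x,y)=\begin{cases}\log\frac{v(x)-v(y)}{x-y},&xy>0,\\ \log|v(x)-v(y)|,&xy<0,\end{cases}
\qquad \cU(x)=\int\cL(x,y)\,d\lambda(y)-\Theta(v(x)).
\]
Then
\begin{equation}\label{three}
\cF_A(\beta^\lambda)-\cF_\lambda^*=\mathcal B+\frac12\iint\cL\,d\delta\,d\delta+\int\cU\,d\delta,
\end{equation}
where $\mathcal B$ is the integral of $\log(y-x)$ over $[-N_1,0]\times[0,N_2]$ minus its sum over $A_1\times A_2$. That sum is the logarithm of $G(N+1)/(G(N_1+1)G(N_2+1))$. By \eqref{barnes},
\begin{equation}\label{B}
\mathcal B=\frac1{12}\log\frac4N+\zeta'(-1)+o(1).
\end{equation}

For $xy>0$, \eqref{psi} writes $e^{-\cL}$ as a sum of three positive terms. For $x<0<y$, so is $e^{\cL}=(v(y)-\alpha_2)+(\alpha_2-\alpha_1)+(\alpha_1-v(x))$. By ($*$), each term changes by a factor close to one when $x$ and $y$ move in complex discs of radii $c\,r(x)$ and $c\,r(y)$. Hence, on each quadrant,
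\begin{equation}\label{Lbound}
|\partial_x^i\partial_y^j\cL|\le C_{ij}\,r(x)^{-i}r(y)^{-j},\qquad i+j\ge1 .
\end{equation}
The midpoint rule gives $|\int f\,d\delta|\le C\int|f''|$ on each half-line. Applying it in both variables, we find $\iint\cL\,d\delta\,d\delta=O(r^{-2})=O(L^{-\eps})$.

Next, $\cU'(x)$ equals $v'(x)\Re S(v(x)+i0)$ minus the principal value of $\int d\lambda(y)/(x-y)$ over the half-line containing $x$. By \eqref{S} and \eqref{xlambda},
\[
\cU'(x)=\frac{v(x)-x}t+\cL(x,-N_1)-\cL(x,0-)+\cL(x,0+)-\cL(x,N_2).
\]
By ($*$) and \eqref{Lbound},
\[
|\cU^{(j)}(x)|\le C_j\Big(1+\frac{|v(x)-\alpha_k|}t\Big)r(x)^{1-j},\qquad j\ge3 .
\]
This is $O(L^{-2})$ at $0\pm$ and $o(1)$ at the outer endpoints. Its integral is $O(r^{3-j}/t)$ for $j\geq 4$, which is $O(1/L)$ once $j$ is large in terms of $\eps$. The Euler--Maclaurin formula on the two half-lines now gives
\[
\int\cU\,d\delta=\frac1{24}\Big(\cU'(0+)-\cU'(N_2)+\cU'(-N_1)-\cU'(0-)\Big)+O(1/L)+o(1).
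\]
Up to $o(1)$, we have $\cU'(N_2)=\log2$, $\cU'(-N_1)=-\log2$ and, by \eqref{v0},
\[
\cU'(0\pm)=\frac{m\pm p}t\pm\log\frac{Nt}{4p(p\pm m)} .
\]
Thus
\[
\int\cU\,d\delta=\frac p{12t}+\frac1{12}\log\frac{Nt}{8p^2}+O(1/L)+o(1).
\]
Combining this with \eqref{Flambda}--\eqref{B} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

To restore the deleted factors in \eqref{density} we need a rough bound on the positions of the particles, uniformly in $N$.

\begin{lemma}\label{lem:rigid}
Let $N_1=N_2$ and $D=\max_{n\in A}\big(|n|/8-\sgn(n)\,x_n\big)_+$. There is an absolute constant $C$ such that, for $N\ge N_0(t)$ and $y\ge0$,
\[
\bbP\big(D>6(1+\sqrt t)+y\big)\le C(1+\sqrt t)\,e^{-y^2/2t}.
\]
\end{lemma}

\begin{proof}
The mean density of the particles is $\sum_ng_t(x-n)q_n(x)$, and each term has integral one. By \eqref{lagrange}, the terms with $|n|\le N/3$ are bounded by $C_te^{-|x-n|}$, and the others sum to $O_t(e^{-N})$ on $|x|\le N/4$. So the expected number of particles in $[-h,h]$ is $2h+O_t(1)$ for $h\le N/4$.

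Since $\ell_n(n+z)\to\sin(\pi z)/\pi z$, the same bounds give the convergence to \eqref{kernel}. They also show that this expected number tends to $2h$ for each fixed integer $h$. For large $N$ it is therefore at most $3h$, for all integers $1\le h\le N/4$.

Let $\bar x_n$ be the median of $x_n$. It is odd and increasing in $n$. Since $x_n$ is a $\sqrt t$-Lipschitz function of $H$ in the Hilbert--Schmidt norm, Gaussian concentration gives $\bbP(\pm(x_n-\bar x_n)>y)\le e^{-y^2/2t}$.

Suppose that $n>0$ and $\bar x_n\le n/4$, and let $h=\lceil n/4+2\sqrt t\rceil$. Each of the $2n+1$ particles with index in $[-n,n]$ lies in $[-h,h]$ with probability at least $\frac12$. Hence $n\le3h$, which forces $n/4\le6(1+\sqrt t)$. As $\bar x_n\ge0$, we conclude that $\bar x_n\ge n/4-6(1+\sqrt t)$ for every $n>0$. The probability in the lemma is thus at most $2\sum_{n>0}e^{-(y+n/8)^2/2t}$.
\end{proof}

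\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find the asymptotics of $Z$. Assume \eqref{standing} and $\dist(\{a,b\},A)\ge L^{-5}$. Integrate Proposition \ref{prop:RH} over $L^{-K}/2\le t\le L^{-K}$ and compare with Proposition \ref{prop:small}. This gives $C_*=O(\eta)$ for all large $L$, so $C_*=0$. Integrating from $L^{-K}$ up to any $t\le L^{1-\eps}$, we get
\[
\log Z=\cF_A^*+2\zeta'(-1)-\frac16\log\frac L2+O(\eta\log L).
\]
Let $t$ be as in the theorem. Then $p=\frac L2(1+O(L^{-\eps}\log L))$, and Proposition \ref{prop:value} gives, for any fixed $N_2-N_1$,
\begin{equation}\label{Zfinal}
\limsup_{N\to\infty}\Big|\log Z-F_t(L)+\frac{pm^2}t\Big|\le CL^{-\eps/4}.
\end{equation}

For $|m|\le2$ we can drop the condition on $\dist(\{a,b\},A)$. Indeed, $Z$ is monotone in $a$ and in $b$, and the condition can be met by moving each endpoint by at most $L^{-4}$ in either direction. The derivatives of $F_t(L)-pm^2/t$ in $a$ and $b$ are $O(L^2/t)=O(L^3)$, so this costs $O(1/L)$.

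We return to the process. By periodicity we may assume $|m|\le\frac12$. Fix $L$ and $t$, and let $N_1=N_2\to\infty$. The probability that $(a,b)$ is empty tends to $P_t(a,b)$. Up to a null set, this event is the disjoint union of the events
\[
B_j=\{x_{j-1/2}<a,\ x_{j+1/2}>b\},\qquad j\in\bbZ,\ |j|\le N/2,
\]
where a condition is void if its index is not in $A$. If $|j|>L^2$, then $D\ge L^2/10$ on $B_j$. By Lemma \ref{lem:rigid}, these events have total probability $O(e^{-cL^4/t})$.

For $|j|\le L^2$, \eqref{density} shows that
\[
Z_j:=Z_{N/2+j,\,N/2-j}(a-j,b-j)=\mathbb E\Big[\mathbf 1_{B_j}\prod_{n<j<n'}\big(1-e^{-(x_{n'}-x_n)/t}\big)^{-1}\Big].
\]
On $B_j$, the sums $\sum_{n<j}e^{(x_n-a)/t}$ and $\sum_{n>j}e^{(b-x_n)/t}$ are at most $C(L^2+D)$. Indeed, each term is at most one, and the terms with $|n|>8(L+D)+L^2$ are bounded by a geometric series. So the product lies between $1$ and $\exp(Ce^{-L/t}(L^2+D)^2)$.

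Recall that $L/t\ge L^\eps$. On $\{D\le L^2\}$ the product is $1+O(1/L)$. By Lemma \ref{lem:rigid}, and since $te^{-L/t}\to0$, the event $\{D>L^2\}$ contributes $O(e^{-cL^4/t})$ to $Z_j$. Hence
\[
\sum_j\bbP(B_j)=\big(1+O(1/L)\big)\sum_{|j|\le L^2}Z_j+O(e^{-cL^4/t}).
\]
The last error is negligible, because $F_t(L)-p/4t\ge-CL^3/t$.

The terms with $|m-j|\le2$ are given by \eqref{Zfinal}. For the others, note that the integrand defining $Z$ is log-concave, and that the domain of integration is given by linear inequalities in $x$ and the midpoint. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pr}, $Z$ is a log-concave function of the midpoint for fixed $L$. By \eqref{Zfinal} it is smaller at $\pm2$ than at $0$, so it continues to decrease beyond $\pm2$. Thus $Z_j\le2e^{F_t(L)-4p/t}$ for $|m-j|>2$ and large $N$.

The sum of these terms is $O(L^2e^{-3p/t})=O(1/L)$ relative to the term $j=0$. The same is true of the terms with $|m-j|>2$ in \eqref{main}. Letting $N\to\infty$ completes the proof.
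\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:main}, the configuration is almost surely unbounded in both directions. Within a spacing of length $y$, the points $a$ for which $(a,a+L)$ is empty form a set of measure $(y-L)_+$. By invariance under integer shifts and \eqref{main},
\[
\overline P(L):=\int_L^\infty\mathcal S_t(y)\,dy=\int_0^1P_t(a,a+L)\,da=\big(1+o(1)\big)\sqrt{\frac{\pi t}p}\;e^{F_t(L)} .
\]
Since $dp/dL=\frac12\coth(\sigma/2)\to\frac12$, we have $F_t'(L)\sim-p^2/2t$. Fix $\theta>0$ and put $h=2t\theta/p^2$. Then $\overline P(L\pm h)/\overline P(L)\to e^{\mp\theta}$. As $\mathcal S_t$ is nonincreasing,
\[
\overline P(L)-\overline P(L+h)\le h\,\mathcal S_t(L)\le\overline P(L-h)-\overline P(L).
\]
Letting first $L\to\infty$ and then $\theta\to0$, we obtain $\mathcal S_t(L)\sim\frac{p^2}{2t}\,\overline P(L)$. By \eqref{F}, this is the stated formula.
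\end{proof}

\end{document}
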